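\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\Mult}{\mathrm{Mult}}
\newcommand{\Cell}{\mathrm{Cell}}
\newcommand{\SMon}{\mathrm{SMon}}
\newcommand{\SMoni}{\mathrm{SMon}_{\infty}}
\newcommand{\Cati}{\mathrm{Cat}_{\infty}}
\newcommand{\Sp}{\mathrm{Sp}_{\geq 0}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
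\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Skew structures and the smash product of permutative categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the tensor product of permutative categories has a left derived functor with respect to the stable equivalences, and that under Thomason's equivalence this is the smash product of connective spectra. More precisely, Bourke's skew monoidal structure descends to the usual monoidal structure on the connective stable homotopy category, and categories of symmetric monoidal functors compute function spectra. The proof rests on a class of cellular categories whose ordinary and $\infty$-categorical tensor products agree. We deduce the corresponding result for the Boardman--Vogt tensor product of multicategories.
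\end{abstract}

\maketitle

\section{Introduction}

A permutative category is a categorified commutative monoid, and its $K$-theory spectrum is a kind of group completion. Group completion of commutative monoids preserves tensor products. Permutative categories also have a tensor product, which represents the functors that are symmetric monoidal in each variable, and so one might expect the canonical map
\begin{equation}\label{eq:smash}
KA \wedge KB \longrightarrow K(A \otimes B)
\end{equation}
to be an equivalence. On the closed side, the symmetric monoidal functors from $A$ to $C$ form a permutative category $[A,C]$, and there is a canonical map
\begin{equation}\label{eq:function}
K[A,C] \longrightarrow \map(KA,KC)
\end{equation}
to the connective function spectrum. Neither map is invertible in general. The first already fails when $A$ and $B$ are equivalent to the discrete group $\Z$. The real question is whether they become invertible once the tensor product and internal hom are \emph{derived}.

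The question has its origin in Thomason's theorem \cite{Tho95} that symmetric monoidal categories model all connective spectra. One of his motives was to obtain a well behaved smash product -- see also the account in \cite{CCP}. No such product is constructed in \cite{Tho95}, and we know of no published sequel.

Since then the tensor product has been studied in depth by Hyland and Power \cite{HP}, Schmitt \cite{Schmitt}, Bourke \cite{Bourke} and Gurski, Johnson and Osorno \cite{GJO}. Elmendorf and Mandell \cite{EM1,EM2} made $K$-theory into a multifunctor, and the multiplicative properties of Mandell's inverse $K$-theory \cite{Mandell} are established in \cite{Elmendorf,JY1,Manco}. These results provide pairings such as \eqref{eq:smash}, but do not show them to be invertible. Gepner, Groth and Nikolaus \cite{GGN} give a tensor product of symmetric monoidal \emph{$\infty$-categories} which is carried to the smash product, but it leads out of the world of ordinary categories. To our knowledge it has remained open whether the ordinary tensor product and internal hom can be derived, and whether they then yield the smash product and function spectra. We prove that they can and do.

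Our approach is that of Bourke \cite{Bourke}. He works with \emph{strict} maps, takes the \emph{weak} maps as the elements of the internal hom, and obtains a structure which is only skew monoidal. It need be correct only on cofibrant objects, and there it can be analysed from the closed side. In \cite{Bourke} the weak equivalences of permutative categories are the equivalences of categories. We replace them by the far larger class of stable equivalences.

The difficulty is to find the cofibrant objects. They must be plentiful enough to resolve every permutative category, be closed under tensor product, and make \eqref{eq:smash} invertible. We use certain lax colimits of free permutative categories, which we call \emph{cellular}. If the lax colimits are formed amongst $\infty$-categories then all three properties are more or less formal. The heart of the paper is the proof that they are nonetheless ordinary categories.

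The paper is organised as follows. Section~\ref{sec:background} recalls the skew structure and compares it with the tensor product of \cite{GGN}.

In Section~\ref{sec:cellular} we introduce cellular categories and prove, in Theorem~\ref{thm:cellular}, that each is freely generated by an ordinary multicategory of partitions. Similar partitions describe the tensor products of free operads in Bremner and Dotsenko's work \cite{BD}. It is known from there, and from the tensor products of trees in \cite{HHM}, that such products behave best in the absence of constants, and we arrange for there to be none.

Section~\ref{sec:derived} contains the main results. We construct a cofibrant replacement functor, and Theorem~\ref{thm:main} shows that \eqref{eq:smash} is an equivalence for cofibrant $A$ and $B$, so that the left derived skew structure is the smash product. Theorem~\ref{thm:symmetric} includes the symmetry and all higher coherence.

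Section~\ref{sec:closed} treats the closed structure. By Theorem~\ref{thm:function} the map \eqref{eq:function} is an equivalence, for any given set of cofibrant $A$, after $C$ is replaced by a stably equivalent permutative category.

In Section~\ref{sec:multi} we pass to multicategories, where we obtain a symmetric monoidal category in the ordinary sense that presents the smash product.

\section{Permutative categories and connective spectra}\label{sec:background}

\subsection{Background on the skew structure}
A permutative category $(A,\oplus,0)$ is a small symmetric strict monoidal category. We write $\Perm_s$ and $\Perm$ for permutative categories with the strict and the strong symmetric monoidal functors, which we call \emph{strict maps} and \emph{strong maps}. The strong maps $A \to B$ and the monoidal transformations between them form a permutative category $[A,B]$ under pointwise sum. This gives a 2-functor $\Perm^{\op} \times \Perm \to \Perm$ which restricts to $\Perm_s$.

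The free permutative category $FS$ on a category $S$ has as objects the finite lists of objects of $S$. A morphism is a bijection of index sets together with a morphism of $S$ for each index. We put $I=F1$.

A permutative category is \emph{flexible} if it is cofibrant in Lack's model structure on $\Perm_s$ \cite{Lack}. That is, it is projective with respect to the strict maps that are surjective on objects and fully faithful.

Recall that a skew monoidal category \cite{Szl} has coherent natural maps $\alpha\colon (A\otimes B)\otimes C \to A \otimes (B \otimes C)$, $l\colon I \otimes A \to A$ and $r\colon A \to A \otimes I$, none of which need be invertible. The following is contained in Sections 6.3 and 6.4 of \cite{Bourke}.

\begin{Theorem}[Bourke]\label{thm:Bourke}
Each $[B,-]\colon \Perm_s \to \Perm_s$ has a left adjoint $-\otimes B$, and these form part of a monoidal skew closed structure with unit $I$. If $A$ and $B$ are flexible then so is $A \otimes B$, and the natural map $t\colon [A \otimes B,C] \to [A,[B,C]]$ is an equivalence of categories for all $C$.
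\end{Theorem}

The unit $A \to [B,A\otimes B]$ of the adjunction sends objects $a$ and $b$ to an object $a \otimes b$. In this notation $t(f)(a)(b)=f(a\otimes b)$, and the constraints satisfy
\begin{equation}\label{eq:constraints}
\alpha((a\otimes b)\otimes c)=a \otimes (b \otimes c), \qquad l(1 \otimes a)=a, \qquad r(a)=a \otimes 1 .
\end{equation}

All of our multicategories are small and symmetric, and they form a category $\Mult$. The underlying multicategory $UC$ of a permutative category has as multimaps the morphisms $c_1 \oplus \dots \oplus c_n \to c$. The functor $U\colon \Perm_s \to \Mult$ has a left adjoint $\Env$ \cite{EM2}. The objects of $\Env P$ are lists of objects of $P$, and a morphism is a function between index sets together with a multimap for each of its fibres. A category $S$ is a multicategory with only unary maps, and then $\Env S=FS$.

Each $\Env P$ is flexible, since multifunctors lift through any multifunctor that is surjective on objects and bijective on multimaps.

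\subsection{Background on symmetric monoidal $\infty$-categories}
We use $\infty$-categories as in \cite{HTT,HA}. Let $\SMoni$ denote the $\infty$-category of small symmetric monoidal $\infty$-categories and strong maps. Its objects are the commutative monoids in $\Cati$, and the forgetful functor creates sifted colimits. The free functor $F$ and the envelope of \cite[\S 2.2.4]{HA} extend the constructions described above.

We call an object of $\SMoni$ \emph{ordinary} if its mapping spaces are discrete. The full subcategory $\SMon$ of ordinary objects is the usual $(2,1)$-category of symmetric monoidal categories. It is reflective, the reflection $h$ taking homotopy categories. It is also the localisation of $\Perm_s$ at the equivalences of categories. Indeed Lack's model structure is enriched in categories, and the flexible objects and strict maps form a 2-category biequivalent to $\Perm$ \cite[\S 6.4]{Bourke}.

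For $A \in \SMoni$ the classifying space $|A|$ is an $E_\infty$-space, and its group completion is a connective spectrum $KA$. For permutative $A$ this is Segal's $K$-theory \cite{Segal}. The functor $K\colon \SMoni \to \Sp$ has a fully faithful right adjoint $\Omega^{\infty}$. A \emph{stable equivalence} is a map inverted by $K$. We require the following results from Sections 2, 4, 5 and 6 of \cite{GGN}.

\begin{Theorem}[Gepner--Groth--Nikolaus]\label{thm:GGN}\leavevmode
\begin{enumerate}
\item $\SMoni$ is presentable and semiadditive. It has a closed symmetric monoidal structure $\boxtimes$ for which $F\colon (\Cati,\times) \to \SMoni$ and $K\colon \SMoni \to (\Sp,\wedge)$ are symmetric monoidal.
\item If $\mathcal D$ is semiadditive then the forgetful functor $\SMoni \to \Cati$ induces an equivalence on $\infty$-categories of finite product preserving functors out of $\mathcal D$.
\item If $\mathcal D$ is presentable and additive then evaluation at the sphere spectrum $\Sph$ is an equivalence from cocontinuous functors $\Sp \to \mathcal D$ to $\mathcal D$. The smash product is the only closed symmetric monoidal structure on $\Sp$ with unit $\Sph$.
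\end{enumerate}
\end{Theorem}

The next result is proved in \cite{Tho95,Mandell}. Its $\infty$-categorical formulation is discussed in \cite[\S 2]{CCP}.

\begin{Theorem}[Thomason, Mandell]\label{thm:Thomason}
The functor $K\colon \Perm_s \to \Sp$ is the $\infty$-categorical localisation at the stable equivalences.
\end{Theorem}

\subsection{The relationship between the two tensor products}
The internal hom for $\boxtimes$ has as its underlying $\infty$-category that of strong maps and monoidal transformations. On $\SMon$ it is therefore a lift to $\SMoni$ of the same $\Cati$-valued functor as is $[-,-]$. Both preserve finite products in the second variable and $\SMon$ is semiadditive, so by Theorem~\ref{thm:GGN}(2) they agree, naturally in both variables. We write $[-,-]$ for either, and use the same notation when the target is large.

Now let $A$ and $B$ be flexible and $C$ permutative. Theorem~\ref{thm:Bourke} gives equivalences of mapping spaces in $\SMoni$
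\[
\Map(A \otimes B,C) \simeq \Map(A,[B,C]) \simeq \Map(A \boxtimes B,C) \simeq \Map(h(A \boxtimes B),C)
\]
which are natural in strict maps. Since $\SMon$ is a localisation of $\Perm_s$ they are natural in $C \in \SMon$. By the Yoneda lemma we obtain:

\begin{Proposition}\label{prop:compare}
For flexible $A$ and $B$ there is a natural equivalence $A \otimes B \simeq h(A \boxtimes B)$.
\end{Proposition}

Applying $K$ to the reflection map $A \boxtimes B \to A \otimes B$ gives the natural map
\[
\kappa\colon KA \wedge KB \simeq K(A \boxtimes B) \longrightarrow K(A \otimes B)
\]
of \eqref{eq:smash}. On $\pi_0$ it sends the classes of $a$ and $b$ to that of $a \otimes b$. \emph{It is an equivalence whenever $A \boxtimes B$ is ordinary.} The map \eqref{eq:function} is the transpose of the image under $K$ of the evaluation map $[A,C] \boxtimes A \to C$.

\begin{Example}
Flexibility is not enough. Let $A$ be a flexible replacement of the discrete group $\Z$. On grouplike $\infty$-groupoids $\boxtimes$ is the smash product \cite{GGN}, so $A \boxtimes A \simeq \Omega^{\infty}(H\Z \wedge H\Z)$ and $A \otimes A$ is the fundamental groupoid of this space. Thus $\pi_2K(A \otimes A)=0$, whereas $\pi_2(H\Z \wedge H\Z)=\Z/2$.
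\end{Example}

\section{From cellular diagrams to multicategories}\label{sec:cellular}
In this section we construct a class of ordinary symmetric monoidal categories that is closed under $\boxtimes$.

\subsection{Lax colimits}
Let $J$ be a small category and $X\colon J \to \SMoni$ a functor. Its \emph{lax colimit} is the coend
\begin{equation}\label{eq:lax}
\Lambda X = \int^{j \in J} F\big((j/J)^{\op}\big) \boxtimes X_j
\end{equation}
formed in $\SMoni$. The functor $[-,\E]$ turns this into a lax limit. So by \cite[\S 7]{GHN} $[\Lambda X,\E]$ is the $\infty$-category of sections of the cocartesian fibration over $J^{\op}$ classified by $j \mapsto [X_j,\E]$. We call such a section a \emph{lax cocone}. It consists of strong maps $G_j\colon X_j \to \E$ and coherent monoidal transformations
\[
\gamma_u\colon G_k X_u \Rightarrow G_j \qquad \text{for } u\colon j \to k .
\]
When $\E$ and the $X_j$ are ordinary, coherence just means compatibility with identities and composition.

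Each $j/J$ has a contractible classifying space. Since $K$ is cocontinuous and symmetric monoidal, it follows that the canonical map
\begin{equation}\label{eq:tocolim}
\Lambda X \longrightarrow \colim X
\end{equation}
is a stable equivalence.

\begin{Definition}\label{def:cellular}
A \emph{cellular diagram} is a functor $X\colon J \to \SMon$ from a small category, that is, a pseudofunctor, such that
\begin{enumerate}
\item each coslice $j/J$ is a finite poset with binary meets;
\item each $X_j$ is the free permutative category $FS_j$ on a small category $S_j$;
\item for each $u\colon j \to k$ and $s \in S_j$ the list $us=X_u(s)$ is non-empty.
\end{enumerate}
An object of $\SMoni$ is \emph{cellular} if it is equivalent to $\Lambda X$ for a cellular diagram $X$.
\end{Definition}

\begin{Proposition}\label{prop:closure}
The unit $I$ is cellular, and if $A$ and $B$ are cellular then so is $A \boxtimes B$.
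\end{Proposition}
\begin{proof}
For the unit take $J=1$. Let $X$ and $X'$ be cellular diagrams on $J$ and $J'$, and define $X \boxtimes X'$ on $J \times J'$ by $(j,j') \mapsto X_j \boxtimes X'_{j'}$. The coslices of $J \times J'$ are the products of those of $J$ and $J'$. As $F$ is symmetric monoidal and $\boxtimes$ is cocontinuous in each variable, \eqref{eq:lax} gives $\Lambda X \boxtimes \Lambda X' \simeq \Lambda(X \boxtimes X')$.

Condition (1) is stable under products, and (2) holds up to equivalence because $FS_j \boxtimes FS'_{j'} \simeq F(S_j \times S'_{j'})$. Finally $(u,u')$ sends $(s,s')$ to the list of all pairs formed by an entry of $us$ and an entry of $u's'$, and this is non-empty.
\end{proof}

\subsection{Partitions}
Fix a cellular diagram $X$. We suppress its coherence isomorphisms from the notation.

In the poset $j/J$ we have $u \leq w$ just when $w=vu$ for some $v$, which is then unique. The least element is the identity $1$. For $u\colon j \to k$ the map $v \mapsto vu$ identifies $k/J$ with the poset of elements above $u$. We call the cardinality of $j/J$ the \emph{degree} of $j$, so that non-identity arrows strictly lower the degree.

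A \emph{piece} of $s \in S_j$ is a pair $(u,a)$ with $u\colon j \to k$ and $a$ an index of the list $us$. Its \emph{value} is the entry $(us)_a \in S_k$. For $v\colon k \to m$ we have $(vu)s \cong \bigoplus_a v((us)_a)$. Each piece $(v,b)$ of $(us)_a$ thus determines a piece of $s$, with first component $vu$, which we denote by $(u,a)\cdot(v,b)$. This operation is associative. For fixed $u$ it gives a bijection
\begin{equation}\label{eq:pieces}
\coprod_a \{\text{pieces of } (us)_a\} \;\cong\; \{\text{pieces } (w,c) \text{ of } s \text{ with } u \leq w\}.
\end{equation}

\begin{Definition}
The \emph{partitions} of $s \in S_j$ are the finite sets of pieces generated by the following rules.
\begin{itemize}
\item[(P1)] The single piece with $u=1$ forms a partition, called \emph{trivial}.
\item[(P2)] Given $u\colon j \to k$ and a partition $\pi_a$ of $(us)_a$ for each index $a$, the set $\bigcup_a (u,a)\cdot\pi_a$ is a partition.
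\end{itemize}
A partition \emph{refines $u$} if it can be written in the form (P2) for that $u$.
\end{Definition}

By \eqref{eq:pieces} the $\pi_a$ are determined by the partition and $u$. Induction on the rules gives three further facts.
\begin{itemize}
\item Every partition is non-empty. This uses Definition~\ref{def:cellular}(3).
\item A morphism $s \to s'$ of $S_j$ induces morphisms $us \to us'$, and hence a bijection from the pieces of $s$ to those of $s'$. This bijection identifies their partitions.
\item Partitions are closed under substitution. That is, given a partition $\pi$ and a partition $\pi_p$ of the value of each $p \in \pi$, the pieces $p \cdot q$ with $p \in \pi$ and $q \in \pi_p$ are distinct and form a partition. For the inductive step one substitutes into each $\pi_a$ and uses \eqref{eq:pieces}.
\end{itemize}

A partition can usually be built in many ways. What matters is that there is always a largest possible first step.

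\begin{Lemma}\label{lem:meet}
Let $\pi$ be a partition of $s \in S_j$, and let $m(\pi) \in j/J$ be the meet of the first components of its pieces. Then $\pi$ refines $u$ if and only if $u \leq m(\pi)$. Moreover $m(\pi)=1$ if and only if $\pi$ is trivial.
\end{Lemma}
\begin{proof}
The meet exists because $\pi$ is finite and non-empty. If $\pi$ refines $u$ then $u \leq m(\pi)$ by \eqref{eq:pieces}. A non-trivial partition refines some $u \neq 1$, and this proves the last claim.

Let $u\colon j \to k$ and $v\colon k \to m$. On grouping the indices of $(vu)s$ according to those of $us$ we see that
\begin{equation}\label{eq:group}
\pi \text{ refines } vu \iff \pi \text{ refines } u \text{ and each } \pi_a \text{ refines } v .
\end{equation}
In particular the arrows refined by $\pi$ are closed downwards. It remains to show that $\pi$ refines $m(\pi)$, which we do by induction on the degree of $j$.

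This is clear for trivial $\pi$. Otherwise $\pi$ refines some $u\colon j \to k$ with $u \neq 1$, and we can write $m(\pi)=vu$. If $(w,b) \in \pi_a$ then $vu \leq wu$, and so $v \leq w$. Thus $v \leq m(\pi_a)$ for each $a$. As $k$ has smaller degree than $j$, each $\pi_a$ refines $m(\pi_a)$ and hence refines $v$. By \eqref{eq:group} $\pi$ refines $vu=m(\pi)$.
\end{proof}

\subsection{The multicategory of partitions}
We first form a category whose objects are the pairs $(j,s)$ with $s \in S_j$. A morphism $(k,t) \to (j,s)$ is a triple $(u,a,\varphi)$ in which $u\colon j \to k$, the pair $(u,a)$ is a piece of $s$, and $\varphi\colon t \to (us)_a$ is a morphism of $S_k$.

To compose this with $(v,b,\psi)\colon (m,x) \to (k,t)$, observe that $v\varphi\colon vt \to v((us)_a)$ sends the index $b$ to an index $b'$ and has a component $(v\varphi)_b$. The composite consists of the piece $(u,a)\cdot(v,b')$ and the morphism $(v\varphi)_b \circ \psi$. The category axioms follow from the pseudofunctoriality of $X$.

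In any category the finite lists of morphisms with common codomain are the multimaps of a multicategory. Let $P_X$ consist of those lists whose pieces enumerate a partition without repetition. By the facts recorded above $P_X$ is a submulticategory.

Put $S=\coprod_j S_j$. The trivial partitions give a multifunctor $\iota\colon S \to P_X$ that is bijective on objects, and hence strict maps $G_j\colon FS_j \to \Env P_X$. For $u\colon j \to k$ and $s \in S_j$ the triples $(u,a,1)$ form a multimap, and so a morphism
\begin{equation}\label{eq:cut}
\gamma_{u,s}\colon G_k(us) \longrightarrow G_j(s)
\end{equation}
of $\Env P_X$, which we call a \emph{cut}. Cuts are natural in $s$ and compatible with identities and composition in $J$. They therefore form a lax cocone, which induces a strong map
\[
\phi\colon \Lambda X \longrightarrow \Env P_X .
\]
By the definition of partitions, $P_X$ is generated by the cuts and the morphisms of $S$.

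\subsection{Recognising envelopes}
We will prove that $\phi$ is an equivalence by comparing free algebras, as is customary for $\infty$-operads. Throughout, $\E$ is a presentable symmetric monoidal $\infty$-category whose tensor product is cocontinuous in each variable.

Let $\iota\colon S \to P$ be any multifunctor from a category which is surjective on objects. Then $[\Env P,\E]$ is the $\infty$-category of $P$-algebras in $\E$. It has sifted colimits, and restriction to $[FS,\E] \simeq \Fun(S,\E)$ preserves them, is conservative, and has a left adjoint $H \mapsto H^{\sharp}$ \cite[3.2.3.1, 3.2.2.6, 3.1.3.5]{HA}.

The functor $H^{\sharp}$ is the left Kan extension of $H\colon FS \to \E$ along $\Env\iota$. At an object of $P$ this is the formula for operadic Kan extensions. It extends to lists because the comma category over a list is the product of those over its entries. In terms of weighted colimits,
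\begin{equation}\label{eq:free}
H^{\sharp}(c) \simeq N(c) \ast H, \qquad\text{where}\qquad N(c)=\Env P(\iota -,c)\colon (FS)^{\op} \to \mathrm{Set},
\end{equation}
naturally in $c \in \Env P$. Here $-\ast H$ is cocontinuous on presheaves of spaces.

\begin{Lemma}\label{lem:recognise}
Suppose that $\Env \iota$ factors in $\SMoni$ as $FS \to Y \xrightarrow{\phi} \Env P$, and that for each $\E$ as above
\begin{enumerate}
\item $[Y,\E]$ has sifted colimits, and the restriction $[Y,\E] \to \Fun(S,\E)$ preserves them and is conservative;
\item for each $H\colon S \to \E$ the unit exhibits $H^{\sharp}\phi$ as the free object of $[Y,\E]$ on $H$.
\end{enumerate}
Then $\phi$ is an equivalence.
\end{Lemma}
\begin{proof}
Both $[\Env P,\E]$ and $[Y,\E]$ are monadic over $\Fun(S,\E)$, and $[\phi,\E]$ preserves free objects. So $[\phi,\E]$ is an equivalence by \cite[4.7.3.16]{HA}. Now presheaves on $Y$ with the Day convolution form the universal such $\E$ receiving a strong map from $Y$ \cite[4.8.1.10, 4.8.1.12]{HA}, and likewise for $\Env P$. Hence $\phi$ induces an equivalence of presheaf $\infty$-categories, and so is fully faithful. It is essentially surjective because $\Env\iota$ is.
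\end{proof}

\subsection{Cellular objects are ordinary}

\begin{Theorem}\label{thm:cellular}
For each cellular diagram $X$ the map $\phi\colon \Lambda X \to \Env P_X$ is an equivalence. In particular every cellular object of $\SMoni$ is ordinary.
\end{Theorem}
\begin{proof}
We apply Lemma~\ref{lem:recognise}. The $\infty$-category $[\Lambda X,\E]$ consists of the sections of a cocartesian fibration over $J^{\op}$ with fibres $\Fun(S_j,\E)$. The transition functor $u^{*}$ sends $G_k$ to the functor whose value at $s$ is the tensor product of the objects $G_k((us)_a)$. This preserves sifted colimits. So sifted colimits of sections exist and are formed fibrewise, and as equivalences are also detected fibrewise we have condition (1).

For (2) we first give a criterion for freeness, by the usual Reedy induction. Let $\partial j$ be the opposite of the poset $j/J \setminus \{1\}$. For a lax cocone $G$ define the latching object
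\[
L_jG=\colim_{(u\colon j \to k) \in \partial j} u^{*}G_k \;\in\; \Fun(S_j,\E).
\]
Let $J_n$ be the full subcategory of objects of degree at most $n$. Since non-identity arrows lower the degree, the nerve of $J_n^{\op}$ is obtained from that of $J_{n-1}^{\op}$ by pushing out the inclusions $\partial j \to (\partial j)^{\triangleright}$, one for each $j$ of degree $n$. Consequently, to extend a section $G$ from $J_{n-1}^{\op}$ to $J_n^{\op}$ is to give an object $G_j$ and a map $L_jG \to G_j$ for each such $j$. To extend a morphism $G \to G'$ is to give maps $G_j \to G'_j$ under $L_jG$.

Suppose then that $G$ is equipped with maps $H_j \to G_j$ for which each
\begin{equation}\label{eq:latching}
H_j \amalg L_jG \longrightarrow G_j
\end{equation}
is an equivalence. By induction on $n$, and passage to the limit, $\Map(G,G') \to \prod_j \Map(H_j,G'_j)$ is an equivalence for all $G'$. That is, $G$ is free on $H$.

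It remains to show that \eqref{eq:latching} is an equivalence at each $s \in S_j$ for the lax cocone $H^{\sharp}\phi$. For a partition $\pi$ of $s$ let $\val\pi \in FS$ be the list of values of its pieces, in some order. A multimap into $(j,s)$ with underlying partition $\pi$ is precisely a morphism of $FS$ into $\val\pi$, so that
\[
N(j,s) \;\cong\; \coprod_{\pi} FS(-,\val\pi).
\]
For $u\colon j \to k$ let us regard $us$ as an object of $\Env P_X$. In the same way $N(us)$ is a coproduct of representables, indexed by the families $(\pi_a)$ of partitions of the entries of $us$. By \eqref{eq:pieces} the cut \eqref{eq:cut} maps $N(us)$ isomorphically onto the union of those summands of $N(j,s)$ for which $\pi$ refines $u$. The colimit of these subpresheaves, formed amongst presheaves of spaces, is therefore
\[
\colim_{u \in \partial j} N(us) \;\simeq\; \coprod_{\pi} |D_\pi| \times FS(-,\val \pi),
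\]
where $D_\pi$ is the poset of non-identity arrows refined by $\pi$.

By Lemma~\ref{lem:meet} $D_\pi$ is empty when $\pi$ is trivial, and otherwise has a greatest element and so is contractible. Hence the canonical map
\[
FS(-,s) \;\amalg\; \colim_{u \in \partial j} N(us) \longrightarrow N(j,s)
\]
is an equivalence. By \eqref{eq:free} its image under $-\ast H$ is the component of \eqref{eq:latching} at $s$.
\end{proof}

\section{The skew structure descending to the stable homotopy category}\label{sec:derived}

\begin{Definition}
A permutative category is \emph{cofibrant} if it is flexible and cellular.
\end{Definition}

We do not claim that these are the cofibrant objects of a model structure. None is required: the construction of the left derived skew structure in \cite[\S 5.1]{Bourke} uses only a replacement functor and Axiom M of that section. This asks that the unit be cofibrant, and that $\otimes$ preserve cofibrant objects and the weak equivalences between them.

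\subsection{Cofibrant replacement}
The usual bar resolution fails condition (3) of Definition~\ref{def:cellular}, because of the empty list. We therefore forget the unit.

Let $T$ be the submonad of the free permutative category monad consisting of the non-empty lists. Adjoining a disjoint unit to a $T$-algebra $D$ gives a permutative category $D_+$, and $(TS)_+=FS$. Each permutative category $C$ is a $T$-algebra, and there is a natural strict map $C_+ \to C$.

\begin{Lemma}\label{lem:unit}
The map $C_+ \to C$ is a stable equivalence.
\end{Lemma}
\begin{proof}
The Pontryagin ring $H_*|C_+|$ is the product $\Z \times H_*|C|$, and our map induces the second projection. This is the localisation at the idempotent $(0,1)$, which is the class of the old unit object. The map therefore becomes an isomorphism once $\pi_0$ is inverted. By the group completion theorem \cite{MS} the induced map of group completions is a homology isomorphism of infinite loop spaces, and so an equivalence.
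\end{proof}

Let $\Delta_{\mathrm{inj}} \subset \Delta$ be the subcategory of injections. The bar construction for $T$ gives a functor
\[
X^C\colon \Delta_{\mathrm{inj}}^{\op} \to \Perm_s, \qquad X^C_n=(T^{n+1}C)_+=F(T^nC),
\]
augmented over $C_+$. The coslice under $[n]$ is the poset of non-empty subsets of $[n]$ under reverse inclusion, in which meets are unions. The face maps preserve non-empty lists. So $X^C$ is a cellular diagram, and we define
\[
RC=\Env P_{X^C}.
\]
This is functorial in strict maps. One may think of a strict map $RC \to D$ as a weak map from $C$ to $D$, in the manner of an $A_\infty$-morphism.

\begin{Proposition}\label{prop:replacement}
Each $RC$ is cofibrant, and there is a natural strict map $p\colon RC \to C$ which is a stable equivalence. Moreover $R$ preserves equivalences of categories.
\end{Proposition}
\begin{proof}
$RC$ is flexible since it is an envelope, and is equivalent to $\Lambda X^C$ by Theorem~\ref{thm:cellular}. This proves the first claim. It also proves the last, because $T$ preserves equivalences.

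The augmentations $X^C_n \to C_+ \to C$ form a lax cocone whose 2-cells are identities. By Theorem~\ref{thm:cellular} it is isomorphic to the cocone induced by a multifunctor $P_{X^C} \to UC$. Transporting the multifunctor along this isomorphism, we may assume that it induces exactly the given cocone. It is then unique, since $P_{X^C}$ is generated by the cuts and the morphisms of the categories $T^nC$. Let $p$ be the corresponding strict map. Its naturality follows from uniqueness.

Under the equivalence $\phi$ the map $p$ becomes the composite
\[
\Lambda X^C \longrightarrow \colim X^C \longrightarrow C_+ \longrightarrow C .
\]
The first map is the stable equivalence \eqref{eq:tocolim}, and the third is that of Lemma~\ref{lem:unit}. The second is an equivalence. Indeed the simplicial bar construction is split on underlying categories, so has colimit $C_+$ in $\SMoni$, and $\Delta_{\mathrm{inj}}^{\op} \to \Delta^{\op}$ is cofinal \cite[6.5.3.7]{HTT}.
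\end{proof}

\subsection{The left derived tensor product}
We write $\Ho(\Perm_s)$ for the homotopy category with respect to the stable equivalences.

\begin{Theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item The unit $I$ is cofibrant. If $A$ and $B$ are cofibrant then so is $A \otimes B$, and
\[
\kappa\colon KA \wedge KB \longrightarrow K(A \otimes B)
\]
is an equivalence. In particular $\otimes$ preserves stable equivalences between cofibrant objects.
\item The tensor product has a total left derived functor $A \otimes_l B=RA \otimes RB$. The left derived skew monoidal category $(\Ho(\Perm_s),\otimes_l,I)$ is monoidal, and $K$ is a monoidal equivalence from it to $(\Ho(\Sp),\wedge,\Sph)$.
\end{enumerate}
\end{Theorem}
\begin{proof}
The unit is an envelope and is cellular. Let $A$ and $B$ be cofibrant. Then $A \boxtimes B$ is cellular by Proposition~\ref{prop:closure}, and so ordinary by Theorem~\ref{thm:cellular}. By Proposition~\ref{prop:compare} the map $A \boxtimes B \to A \otimes B$ is an equivalence. Hence $\kappa$ is an equivalence and $A \otimes B$ is cellular. It is flexible by Theorem~\ref{thm:Bourke}. This proves (1).

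By (1) and Proposition~\ref{prop:replacement} the pair $(R,p)$, applied in each variable, is a left deformation for $\otimes$. It therefore computes the total left derived functor \cite{DHKS}. The skew structure restricts to the full subcategory $\Perm_c \subset \Perm_s$ of cofibrant objects and descends to $\Ho(\Perm_c)$. The left derived structure is by definition its transport to $\Ho(\Perm_s)$. Moreover $R$ and $p$ show that $\Perm_c$ and $\Perm_s$ have the same $\infty$-categorical localisation. So $K\colon \Perm_c \to \Sp$ is a localisation by Theorem~\ref{thm:Thomason}.

It remains to show that $\kappa$ and the equivalence $\Sph \simeq KI$ carry $\alpha$, $l$ and $r$ to the constraints of the smash product. Conjugating $K\alpha$ by $\kappa$ and the associativity of $\wedge$ gives a natural endomorphism of $KA \wedge KB \wedge KC$, as a functor of $(A,B,C) \in (\Perm_c)^3$. Because $K$ is a localisation, this comes from an endomorphism of the threefold smash product functor on $\Sp$.

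That functor is cocontinuous in each variable. So by Theorem~\ref{thm:GGN}(3) the endomorphism is determined up to homotopy by its component at $(\Sph,\Sph,\Sph)$, which is an integer. We can compute the integer on $\pi_0$ at $A=B=C=I$. By \eqref{eq:constraints} $\alpha$ sends $(1 \otimes 1) \otimes 1$ to $1 \otimes (1 \otimes 1)$, so the integer is $1$. The same argument in one variable applies to $l$ and $r$, since $l(1 \otimes 1)=1$ and $r(1)=1 \otimes 1$.
\end{proof}

\subsection{The symmetric case}
The skew monoidal structure on $\Perm_s$ has no symmetry isomorphism, but one appears on passing to strong maps. If $C$ is ordinary then so is $[A,C]$ for every $A \in \SMoni$. The reflection $h$ is therefore compatible with $\boxtimes$, and makes $\SMon$ a closed symmetric monoidal $(2,1)$-category \cite[2.2.1.9]{HA}. By Proposition~\ref{prop:compare} its tensor product is the usual one. Let $\Cell \subset \SMon$ be the full subcategory of cellular objects.

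\begin{Theorem}\label{thm:symmetric}
$\Cell$ is a symmetric monoidal subcategory of $\SMon$, on which $K$ is symmetric monoidal. Inverting the class $W$ of stable equivalences gives an equivalence of symmetric monoidal $\infty$-categories
\[
(\Cell[W^{-1}],\otimes) \simeq (\Sp,\wedge).
\]
\end{Theorem}
\begin{proof}
By Proposition~\ref{prop:closure} and Theorem~\ref{thm:cellular}, $\Cell$ is a symmetric monoidal subcategory of $\SMoni$ on which $h$ is the identity. Together with Theorem~\ref{thm:GGN}(1) this gives the first claim. It follows that $W$ is closed under tensor products in $\Cell$, so that $K$ induces a symmetric monoidal functor on the localisation \cite[4.1.7.4]{HA}.

Since $R$ preserves equivalences of categories it descends to a functor $\SMon \to \Cell$, and $p$ descends to a natural stable equivalence. Thus $\Cell[W^{-1}] \simeq \SMon[W^{-1}] \simeq \Perm_s[W^{-1}]$, and we conclude by Theorem~\ref{thm:Thomason}.
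\end{proof}

\section{The closed structure and function spectra}\label{sec:closed}
We turn to the map \eqref{eq:function}. Here it is the target that must be enlarged, and for this we use lax colimits of the opposite orientation.

\subsection{Thomason's homotopy colimit}
Let $O\colon J \to \Mult$ be a functor from a small category. The multicategory $\int O$ has as objects the pairs $(j,x)$ with $x \in O_j$. A multimap $((j_i,x_i))_i \to (k,y)$ consists of arrows $u_i\colon j_i \to k$ and a multimap $(u_ix_i)_i \to y$ of $O_k$.

When the $O_j$ underlie permutative categories, $\Env \int O$ is in essence Thomason's homotopy colimit \cite{Tho82}. We need its universal property with $\infty$-categorical targets. The proof is another application of Lemma~\ref{lem:recognise} and is given in the appendix.

\begin{Lemma}\label{lem:hocolim}
For each symmetric monoidal $\infty$-category $E$, restriction identifies $[\Env \int O,E]$ with the $\infty$-category of families of $O_j$-algebras $G_j$ in $E$ equipped with coherent maps $G_j \to G_kO_u$ for $u\colon j \to k$. By this we mean the sections of the cartesian fibration over $J$ classified by $j \mapsto [\Env O_j,E]$.
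\end{Lemma}

If $O$ is constant at $P$ we write $J \cdot P$ for $\int O$. In this case the sections are the functors $J \to [\Env P,E]$, so that
\begin{equation}\label{eq:copower}
\Env(J \cdot P) \simeq FJ \boxtimes \Env P
\end{equation}
naturally in $J$. The other case of interest is the double mapping cylinder.

\begin{Lemma}\label{lem:cylinder}
Let $i\colon O \to O'$ be a multifunctor, $C$ a symmetric monoidal category and $E$ a symmetric monoidal $\infty$-groupoid. Consider strong maps $f\colon \Env O \to C$, $e\colon C \to E$ and $e'\colon \Env O' \to E$ with $ef \simeq e' \circ \Env i$. Then there are an ordinary symmetric monoidal category $Z$ and strong maps
\[
g\colon C \to Z, \qquad g'\colon \Env O' \to Z, \qquad z\colon Z \to E
\]
such that $zg \simeq e$ and $zg' \simeq e'$, and such that $gf$ and $g' \circ \Env i$ are connected by a span of monoidal transformations.
\end{Lemma}
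\begin{proof}
We may take $C$ to be permutative. The map $f$ corresponds to a multifunctor $O \to UC$. Let $M$ be the result of applying $\int$ to the span $UC \leftarrow O \to O'$. By Lemma~\ref{lem:hocolim} the given data induce a strong map $\Env M \to E$.

Let $Z \subset \Env M$ be the full subcategory of lists having exactly one entry from $C$. Given a list $w$ whose entries from $C$ are $c_1,\dots,c_n$, where $n \geq 0$, let $\rho w \in Z$ be the list with these replaced by the single entry $c_1 \oplus \dots \oplus c_n$. There is an evident morphism $\eta\colon w \to \rho w$.

A multimap of $M$ with an input from $C$ has its output in $C$. So a morphism from $w$ to an object of $Z$ sends all of the $c_i$ to the same entry, and therefore factors uniquely through $\eta$. Thus $\rho$ is a reflection. It inverts each $\eta \oplus 1$, so $Z$ has a symmetric monoidal structure for which $\rho$ is a symmetric monoidal localisation \cite[2.2.1.9, 4.1.7.4]{HA}. Since $E$ is an $\infty$-groupoid, the map $\Env M \to E$ factors through $\rho$ by a strong map $z$.

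Composing the three inclusions into $M$ with $\rho$ gives algebras in $Z$ for $UC$, $O$ and $O'$, with maps from the second to the restrictions of the other two. The third algebra gives $g'$. The first is a lax symmetric monoidal functor $g\colon C \to Z$. Its structure maps are the images under $\rho$ of the morphisms $\eta\colon (c_1,\dots,c_n) \to (c_1 \oplus \dots \oplus c_n)$, so it is strong.
\end{proof}

\subsection{The derived internal hom}
The proof of the next result is a form of the small object argument.

\begin{Theorem}\label{thm:function}
Let $\mathcal A$ be a set of permutative categories, each equivalent to the envelope of a multicategory -- for instance, a set of cofibrant objects. For each permutative category $C$ there is a strict map $C \to C'$ which is a stable equivalence, and such that
\[
K[A,C'] \longrightarrow \map(KA,KC')
\]
is an equivalence for all $A \in \mathcal A$. Furthermore the classifying space of $[A,C']$ is equivalent to the space of maps $KA \to KC$.
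\end{Theorem}
\begin{proof}
We may assume that $I \in \mathcal A$ and that each $A \in \mathcal A$ is $\Env P_A$. Put $E=\Omega^{\infty}KC$. As $K$ is symmetric monoidal with right adjoint $\Omega^\infty$, we have
\begin{equation}\label{eq:E}
[A,E] \simeq \Omega^{\infty}\map(KA,KC).
\end{equation}
Choose a regular cardinal $\lambda$ such that $[A,-]$ preserves $\lambda$-filtered colimits for all $A \in \mathcal A$. We will construct a chain $(C_\beta)_{\beta \leq \lambda}$ of ordinary objects in the slice $\SMoni/E$. It begins with the unit $C \to E$. At limit ordinals we take colimits, noting that filtered colimits of ordinary categories are ordinary.

Suppose that $C_\beta \to E$ is given. For each $A$ we represent $[A,C_\beta] \to [A,E]$ by a map of simplicial sets, and let $L_A \to D_A$ be the induced functor between their categories of simplices. The last vertex maps give a commutative square
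\begin{equation}\label{eq:square}
\begin{array}{ccc}
L_A & \longrightarrow & D_A \\[2pt]
\big\downarrow & & \big\downarrow \\[2pt]
{[A,C_\beta]} & \longrightarrow & {[A,E]}
\end{array}
\end{equation}
whose vertical maps are weak homotopy equivalences. We transpose these squares and sum over $A$. By \eqref{eq:copower} the result is a set of data for Lemma~\ref{lem:cylinder}, with $O=\coprod_A L_A \cdot P_A$ and $O'=\coprod_A D_A \cdot P_A$. Let $C_\beta \to C_{\beta+1} \to E$ be the resulting maps $g$ and $z$.

Fix $A$, and write $Y_\beta=|[A,C_\beta]|$ and $e_\beta\colon Y_\beta \to [A,E]$. The map $g'$ transposes to a functor $D_A \to [A,C_{\beta+1}]$. Since $|D_A| \simeq [A,E]$ and $zg' \simeq e'$, this gives a homotopy section $\sigma_\beta$ of $e_{\beta+1}$. The span of monoidal transformations transposes to a span of natural transformations between the two functors $L_A \to [A,C_{\beta+1}]$. In view of \eqref{eq:square}, the transition map $Y_\beta \to Y_{\beta+1}$ is therefore homotopic to $\sigma_\beta e_\beta$.

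Now $Y_\lambda=\colim_{\beta<\lambda} Y_\beta$. Since each transition map factors through $e_\beta$, the map $e_\lambda$ is injective on $\pi_0$ and on homotopy groups at every basepoint. It also has a section, and so it is an equivalence.

Taking $A=I$ we find that $|C_\lambda| \simeq E$. So $C_\lambda \to E$ is a stable equivalence, and hence so is $C \to C_\lambda$. For general $A$ we find that $[A,C_\lambda] \to [A,E]$ is an equivalence on classifying spaces. By \eqref{eq:E} and the naturality of \eqref{eq:function}, both claims hold for $C_\lambda$.

Finally we make the strong map $q\colon C \to C_\lambda$ strict. Take $C_\lambda$ to be permutative and consider the strong map $C \times C_\lambda \to C_\lambda$ sending $(c,d)$ to $qc \oplus d$. Factor it as a functor $C \times C_\lambda \to C'$ which is the identity on objects, followed by a fully faithful functor. Conjugation by the constraints of the strong map makes $C'$ permutative, the first functor strict and the second a strong equivalence. Restricting the first functor along $c \mapsto (c,0)$ gives the required map.
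\end{proof}

Combining this with Theorem~\ref{thm:main} we obtain, for cofibrant $A \in \mathcal A$, bijections
\[
\Ho(\Perm_s)(B \otimes_l A,C) \cong \Ho(\Perm_s)(B,[A,C'])
\]
natural in $B$. So the skew closed structure computes the internal hom of the homotopy category. Note that $C'$ depends upon the set $\mathcal A$. We do not claim that one replacement serves for all $A$.

\subsection{Lax maps}
For lax maps the source needs no replacement. The lax symmetric monoidal functors $B \to C'$ are the multifunctors $UB \to UC'$, and so form a permutative category equivalent to $[\Env UB,C']$. The counit $\Env UB \to B$ is a stable equivalence, since its underlying functor has the right adjoint $b \mapsto (b)$.

We can thus apply Theorem~\ref{thm:function} to $A=\Env UB$. For any $B$ and $C$ it provides a stable equivalence $C \to C'$ such that the category of lax symmetric monoidal functors $B \to C'$ has the homotopy type of the space of maps $KB \to KC$.

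\section{Multicategories}\label{sec:multi}
The category $\Mult$ is symmetric monoidal closed, in the ordinary sense, under the Boardman--Vogt tensor product $\otimes_{BV}$ -- see \cite{EM2}. Call a multifunctor a stable equivalence if its envelope is one. Johnson and Yau \cite{JY2} showed that multicategories then model all connective spectra. Let $\Mult_c$ be the full subcategory of those $P$ for which $\Env P$ is cellular.

\begin{Theorem}\label{thm:multi}
$\Mult_c$ is a symmetric monoidal subcategory of $(\Mult,\otimes_{BV})$ on which the tensor product preserves stable equivalences. Its localisation at the stable equivalences is equivalent to $(\Sp,\wedge)$ as a symmetric monoidal $\infty$-category.
\end{Theorem}
\begin{proof}
For permutative $C$ the $P$-algebras in $C$ form a permutative category $\Alg_P(C)$ under pointwise sum, whose underlying multicategory is the internal hom from $P$ to $UC$. Restriction is a natural strict map $[\Env P,C] \to \Alg_P(C)$, and it is an equivalence. So the isomorphism $\Alg_{P \otimes_{BV} P'}(C) \cong \Alg_P(\Alg_{P'}(C))$ yields, as in Proposition~\ref{prop:compare}, a natural equivalence
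\[
\Env(P \otimes_{BV} P') \simeq h(\Env P \boxtimes \Env P').
\]
The unit of $\Mult$ has envelope $I$. By Proposition~\ref{prop:closure} and Theorem~\ref{thm:cellular}, $\Mult_c$ is therefore a symmetric monoidal subcategory, and on it we have a natural equivalence $K\Env(P \otimes_{BV} P') \simeq K\Env P \wedge K\Env P'$. This proves the first claim.

We saw above that the counit of $\Env \dashv U$ is a stable equivalence, and by a triangle equation so is the unit. Hence $K\Env\colon \Mult \to \Sp$ is a localisation. The transpose $P_{X^C} \to UC$ of $p$ is a stable equivalence by two from three. Taking $C=\Env P$ gives a natural zigzag of stable equivalences from $P$ to an object of $\Mult_c$, so that $K\Env\colon \Mult_c \to \Sp$ is also a localisation.

By \cite[4.1.7.4]{HA} it induces a symmetric monoidal structure on $\Sp$. The unit is $\Sph$ and the underlying bifunctor is $\wedge$, so the structure is closed. By Theorem~\ref{thm:GGN}(3) it is the usual one.
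\end{proof}

\section{Appendix}
\subsection{Proof of Lemma~\ref{lem:hocolim}}
Let $Y=\int^{j} F(j/J) \boxtimes \Env O_j$. By \cite[\S 7]{GHN} $[Y,E]$ is the $\infty$-category of sections described in the lemma. The inclusions $O_j \to \int O$ and the unary maps $(j,x) \to (k,ux)$ form such a section in $\Env \int O$, and so give a strong map $\phi\colon Y \to \Env \int O$. We must show that $\phi$ is an equivalence. For this we apply Lemma~\ref{lem:recognise}, with $S$ the discrete category on the objects of $\int O$.

Let $\E$ be presentable, with tensor product cocontinuous in each variable. The fibres $[\Env O_j,\E]$ are then cocomplete, and the restriction functors between them have left adjoints $u_!$. So the fibration is also cocartesian, with cocontinuous transition functors, and colimits of sections are formed fibrewise. Sifted colimits and equivalences of algebras are detected on underlying objects. This gives condition (1).

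By the formula for relative Kan extensions \cite[\S\S 4.3.1--4.3.3]{HTT}, the free section on a family of algebras $(A_j)$ has value $\coprod_{u\colon j \to k} u_!A_j$ at $k$. Hence the free section $G$ on $H\colon S \to \E$ has for $G_k$ the free $O_k$-algebra on the following generators: one copy of $H(j,x)$, placed at the object $ux$, for each $u\colon j \to k$ and $x \in O_j$.

Thus $G_k(y)$ is the colimit of the tensor products of the objects $H(j_i,x_i)$, taken over the groupoid of finite families $(u_i\colon j_i \to k,\ x_i)$ equipped with a multimap $(u_ix_i)_i \to y$. By the definition of $\int O$ this groupoid is the comma category of $FS$ over $(k,y)$. So by \eqref{eq:free} the same colimit computes $H^{\sharp}(k,y)$.

The comparison map $G_k \to (H^{\sharp}\phi)_k$ is the algebra map which acts on generators by $H(j,x) \to H^{\sharp}(j,x) \to H^{\sharp}(k,ux)$. It is therefore the map induced by this identification of groupoids, and is an equivalence. This gives condition (2). \qed

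\end{document}
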